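\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The mixed problem in nonconvex domains]{The mixed problem for the
infinity laplacian in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinity laplacian with Dirichlet data on $\Gamma_D\subset
\partial\Om$ and a homogeneous Neumann condition on the remaining part
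$\Gamma_N$, which is of class $C^1$. It is known that the value of Tug-of-War
is the only viscosity solution under convexity assumptions. We decide whether
these assumptions can be dropped. In the plane they can: uniqueness holds for
every $C^1$ Neumann boundary. In dimension $n\ge3$ they cannot: we construct a
$C^1$ domain and linear data with a continuum of Lipschitz solutions.
Uniqueness does hold in every dimension, without convexity, under a one-sided
condition satisfied by all $C^{1,\alpha}$ boundaries with $\alpha>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain whose boundary is divided
into a nonempty closed set $\Gamma_D$ and its complement $\Gamma_N$.
Throughout, $\Gamma_N$ is of class $C^1$: near each of its points, $\Om$ is the
region above the graph of a $C^1$ function, in suitable coordinates. We write
$\nu$ for the exterior unit normal, and $d(x,y)$ for the infimum of the lengths
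of paths from $x$ to $y$ in $\cl$.

We begin by recalling the Tug-of-War game of Peres, Schramm, Sheffield and
Wilson \cite{PSSW}. A token lies in $\cl$. In each round a fair coin decides
which of two players may move it, by a $d$-distance less than $\e$. When the
token arrives at a point $y\in\Gamma_D$, the second player pays $F(y)$ to the
first. Suppose that $F$ is Lipschitz and that
\begin{equation}\label{top}
d\ \text{ is finite and induces the Euclidean topology on }\cl,
\end{equation}
as happens in every Lipschitz domain. By \cite[Theorems 1.3 and 1.4]{PSSW}, the
values of these games converge uniformly as $\e\to0$. Their limit, the
\emph{continuous value}, is the unique absolutely minimizing Lipschitz
extension (AMLE) of $F$ to the length space $(\cl,d)$.

If $\Gamma_N=\emptyset$, Jensen's theorem \cite{Jensen} identifies the AMLE
with the unique viscosity solution of the Dirichlet problem for
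$\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$. For
$\Gamma_N\ne\emptyset$, Charro, Garc\'{\i}a Azorero and Rossi \cite{CGR} showed
that the continuous value solves
\begin{equation}\label{mixed}
\left\{
\begin{array}{ll}
-\Delta_\infty u=0\quad&\text{in }\Om,\\[3pt]
\ \partial_\nu u=0&\text{on }\Gamma_N,\\[3pt]
\ u=F&\text{on }\Gamma_D.
\end{array}\right.
\end{equation}
They also proved that there is no other viscosity solution, provided that
\begin{equation}\label{strict}
\langle y-x,\nu(x)\rangle<0\qquad\text{for all }x\in\Gamma_N,\ y\in\cl,\ y\ne x .
\end{equation}
Armstrong, Smart and Somersille \cite{ASS} gave a PDE proof of the comparison
principle in all convex $C^1$ domains, allowing also a gradient term and a
running payoff. Convexity is again assumed in the uniqueness result of
\cite{APSS} for the pure Neumann problem, and in the identification of AMLEs
with solutions of \eqref{mixed} in \cite[Proposition 4.5]{BCR}. Its role is to
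make Euclidean cones supersolutions of the Neumann condition. For smooth
nonconvex boundaries there are comparison principles for equations with a
zeroth order term, see \cite[Section 7]{CIL} and \cite{Patrizi}, but they do not
cover \eqref{mixed}.

The continuous value solves \eqref{mixed} as soon as $\Gamma_N$ is $C^1$. The
natural question is whether it is then the only solution. We show that the
answer depends on the dimension.

\begin{theorem}\label{main}
Let $\Gamma_N$ be of class $C^1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] for every compact set $S\subset\Gamma_N$,
$$
\sup\big\{\langle y-x,\nu(x)\rangle:\ x\in S,\ y\in\cl,\ |y-x|\le t\big\}
=o(t^{3/2})\quad\text{as }t\to0 .
$$
\end{enumerate}
Then:
\begin{enumerate}
\item[i)] If $u\in C(\cl)$ is a subsolution and $v\in C(\cl)$ is a
supersolution, then $\max_{\cl}(u-v)=\max_{\Gamma_D}(u-v)$. In particular,
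\eqref{mixed} has at most one viscosity solution.
\item[ii)] If \eqref{top} holds and $F$ is Lipschitz, then
$$
u\text{ solves \eqref{mixed}}\ \Leftrightarrow\ u\text{ is the continuous value}
\ \Leftrightarrow\ u\text{ is the AMLE of }F.
$$
\end{enumerate}
\end{theorem}

Part i) requires no regularity of $\Gamma_D$. Condition (b) holds under
\eqref{strict}, in convex domains, under a uniform exterior ball condition, and
whenever $\Gamma_N$ is $C^{1,\alpha}$ with $\alpha>1/2$. For $n\ge3$ it cannot
be omitted.

\begin{theorem}\label{counter}
For every $n\ge3$ there are a bounded domain $\Om\subset\R^n$ with $C^1$
boundary, a nonempty closed set $\Gamma_D\subset\partial\Om$ and a linear
function $F$ for which \eqref{mixed} has a continuum of distinct Lipschitz
viscosity solutions.
\end{theorem}

We prove Theorem \ref{main} by showing that subsolutions enjoy comparison with
the cones of the metric $d$, and then applying an argument of Armstrong and
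Smart \cite{AS}. In case (b) we adapt the classical doubling of variables for
Neumann problems \cite{CIL}. That method is not enough for $C^1$ boundaries, and
in case (a) we use instead that the planar infinity laplacian can be written in
divergence form. Such forms were studied by D'Onofrio, Giannetti, Iwaniec,
Manfredi and Radice \cite{DGIMR}. The point here is that one can choose the flux
to be a slightly rotated gradient, with a weight that concentrates on the
largest slopes. The rotation absorbs the error in the boundary condition,
whatever the modulus of continuity of $\nu$. Theorem \ref{counter} is proved by
corrugating the boundary at smaller and smaller scales, in the spirit of Nash
\cite{Nash}.

\begin{remark}
In \cite{CGR} the token moves in Euclidean balls intersected with $\cl$. The
continuous value of that game solves \eqref{mixed} by \cite[Theorem 1 i)]{CGR},
so under (a) or (b) it is the same function. We do not know whether uniqueness
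holds for $n\ge3$ and $\Gamma_N\in C^{1,\alpha}$ with $0<\alpha\le1/2$.
\end{remark}

Section 2 contains the definitions and the existence of a solution. Theorem
\ref{main} is proved in Section 3 and Theorem \ref{counter} in Section 4.

\section{The continuous value of the game solves the mixed problem}

We put $U=\Om\cup\Gamma_N$. Neighborhoods and local maxima are relative to
$\cl$.

\begin{definition}
A continuous function $u$ is a \emph{subsolution at $x_0\in U$} if, whenever
$\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x_0$,
$$
\Delta_\infty\varphi(x_0)\ge0,\qquad\text{or else}\qquad
x_0\in\Gamma_N\ \text{ and }\ \partial_\nu\varphi(x_0)\le0 .
$$
It is a \emph{subsolution} if this holds at every point of $U$, and a
\emph{supersolution} if $-u$ is a subsolution. A \emph{viscosity solution} of
\eqref{mixed} is a function $u\in C(\cl)$ with both properties and with $u=F$ on
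$\Gamma_D$.
\end{definition}

The $1$-homogeneous operator used in \cite{CGR,ASS} gives the same notion.
Indeed, only the case $\nabla\varphi(x_0)=0$ is in question. On $\Gamma_N$ it
imposes no condition in either definition, and in $\Om$ the equivalence is well
known \cite[Section 1.5]{PSSW}.

Since $\Gamma_N$ is $C^1$, we have $d(x,y)/|x-y|\to1$ as $x,y\to x_0\in U$. For
$x\in U$ and $0<r<\dist(x,\Gamma_D)$, the ball $\B(x,r)=\{y\in\cl:d(x,y)\le r\}$
is a compact subset of $U$, and each of its points is joined to $x$ by a
shortest path. We write $u^r(x)=\max_{\B(x,r)}u$ and
$u_r(x)=\min_{\B(x,r)}u$. The symbol $B_r$ denotes the Euclidean ball centered
at the origin. Following \cite{CEG}, we consider the inequality
\begin{equation}\label{C}
u(y)\le u(x)+\frac{u^r(x)-u(x)}{r}\,d(x,y)\qquad\text{for all }y\in\B(x,r).
\end{equation}

\begin{lemma}\label{conesub}
If $u$ is continuous and \eqref{C} holds for all $x$ near $x_0\in U$ and all
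small $r$, then $u$ is a subsolution at $x_0$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $u$ from above at $x_0$. We may assume that
$p=\nabla\varphi(x_0)\ne0$, and that $p\cdot\nu(x_0)>0$ if $x_0\in\Gamma_N$. Put
$\tau=p/|p|$. Then $x_t=x_0-t\tau\in\Om$ for small $t>0$. By \eqref{C} with
center $x_t$ and radius $2t$,
$$
2\varphi(x_0)\le\varphi(x_t)+\max_{|y-x_t|\le2t}\varphi(y).
$$
The maximum is attained at a point $y=x_0+t\tau+o(t)$ with
$p\cdot(y-x_0)\le t|p|$. By Taylor's formula the right hand side is at most
$2\varphi(x_0)+t^2\langle D^2\varphi(x_0)\tau,\tau\rangle+o(t^2)$. Hence
$\Delta_\infty\varphi(x_0)\ge0$.
\end{proof}

\begin{lemma}\label{lip}
Let $A\subset\cl$ be a compact set on which $d$ is finite and continuous, let
$u\in C(A)$ and $L>0$, and put
$$
u^{[L]}(x)=\max_{y\in A}\{u(y)-L\,d(x,y)\}.
$$
This function is $L$-Lipschitz for $d$. It is a subsolution at every point of
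$U\setminus A$, and at every relatively interior point of $A\cap U$ at which $u$
is a subsolution.
\end{lemma}

\begin{proof}
Let $y$ attain the maximum for $x_0$. If $y=x_0$, then $u$ touches $u^{[L]}$
from below at $x_0$. Otherwise $u(y)-L\,d(\cdot,y)$ does. This last function is
$L$-Lipschitz and increases by exactly $Lr$ in small balls near $x_0$. So it
satisfies \eqref{C}, and Lemma \ref{conesub} applies.
\end{proof}

Assume \eqref{top}, let $F$ be Lipschitz, and let $v$ be the continuous value.
Being an AMLE, it has the following property, by a theorem of Champion and De
Pascale \cite{CDP} (see \cite[Section 1.6]{PSSW}). If $V\subset U$ is relatively
open, $z\in\cl\setminus V$, $b\ge0$ and $c\in\R$, then
\begin{equation}\label{CDP}
\pm v\le c+b\,d(z,\cdot)\ \text{ on the relative boundary of }V
\quad\Rightarrow\quad\pm v\le c+b\,d(z,\cdot)\ \text{ in }V .
\end{equation}
Taking $V=\{0<d(x,\cdot)<r\}$ we get \eqref{C} for $v$ and $-v$. By Lemma
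\ref{conesub}, $v$ is a viscosity solution of \eqref{mixed}.

\section{A subsolution enjoys comparison with geodesic cones}

\begin{proposition}\label{key}
Under {\rm(a)} or {\rm(b)}, every subsolution satisfies \eqref{C} for all
$x\in U$ and $0<r<\dist(x,\Gamma_D)$.
\end{proposition}

Suppose that \eqref{C} fails in a ball $\B(z,r)$. Put $\rho=d(z,\cdot)$,
$\sigma=(u^r(z)-u(z))/r\ge0$ and $f(t)=c+(\sigma+\mu)t-\mu t^2/(4r)$. For small
$\mu>0$ and a suitable constant $c$ we have $f'>0>f''$ on $[0,r]$, and
\begin{equation}\label{touch}
u\le f(\rho)\ \text{ in }\B(z,r),\qquad
\emptyset\ne\{u=f(\rho)\}\subset\{0<\rho<r\}.
\end{equation}
The proposition follows from the next two lemmas.

\begin{lemma}
Under {\rm(b)}, no subsolution satisfies \eqref{touch}.
\end{lemma}

\begin{proof}
Let $S=\Gamma_N\cap\B(z,r)$, and let $m(t)$ be the supremum in (b). By
mollifying a $C^1$ defining function we find a smooth $\psi$ with
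$\partial_\nu\psi\ge1$ on $S$. Let $(\hat x,\hat y)$ maximize
$$
\Psi(x,y)=u(x)-f(\rho(y))-\frac{|x-y|^2}{2\e}-\delta\psi(x)-\delta\psi(y)
$$
over $\B(z,r)\times\B(z,r)$. As $\e,\delta\to0$, both points approach the
contact set in \eqref{touch}, so the maximum is a local one. Since $\rho$ is
locally Lipschitz, $\Psi(\hat x,\hat y)\ge\Psi(\hat x,\hat x)$ gives
$|\hat x-\hat y|\le C\e$, with $C$ independent of $\e$ and $\delta$. Choose
$\delta=\e+m(C\e)/\e$, so that $\delta^2/\e\to0$. Put $p=(\hat x-\hat y)/\e$.
Then
\begin{equation}\label{signs}
p\cdot\nu(\hat x)>-\delta\ \text{ if }\hat x\in\Gamma_N,\qquad
p\cdot\nu(\hat y)<\delta\ \text{ if }\hat y\in\Gamma_N .
\end{equation}

Let $q=p-\delta\nabla\psi(\hat y)$ and $s=f'(\rho(\hat y))$. Maximality in $y$
gives
$$
f(\rho(y))\ge f(\rho(\hat y))+q\cdot(y-\hat y)+o(|y-\hat y|),\qquad y\in\cl .
$$
If $\hat y\in\Gamma_N$, then $q\cdot\nu(\hat y)<0$ by \eqref{signs}. So in all
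cases we may take $y=\hat y+tq$ with $t>0$ small, and we obtain $|q|\le s$. Next
take the point $y_t$ at distance $t$ from $\hat y$ on a shortest path to $z$. We
obtain $q\cdot(\hat y-y_t)\ge st-o(t)$. Hence $\tau=q/s$ is a unit vector and
$y_t=\hat y-t\tau+o(t)$. If $\hat y\in\Gamma_N$ this contradicts $y_t\in\cl$.
Therefore $\hat y\in\Om$, the path is straight near $\hat y$, and
$\rho(\hat y+l\tau)\le\rho(\hat y)+l$ for small $|l|$.

Put $l=l(x)=\tau\cdot(x-\hat x)$ and
$$
\varphi(x)=f(\rho(\hat y)+l)+\frac{|x-\hat y-l\tau|^2}{2\e}
+\delta\psi(x)+\delta\psi(\hat y+l\tau).
$$
Near $\hat x$ we have $u(x)-\varphi(x)\le\Psi(x,\hat y+l\tau)$, with equality at
$\hat x$. So $u-\varphi$ has a local maximum there. At that point
$$
\nabla\varphi=p+\delta\nabla\psi(\hat x)=s\tau+O(\delta),\qquad
D^2\varphi=f''\,\tau\otimes\tau+\e^{-1}(I-\tau\otimes\tau)+O(\delta).
$$
Thus $\Delta_\infty\varphi(\hat x)=s^2f''+O(\delta+\delta^2/\e)<0$ for small
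$\e$. If $\hat x\in\Gamma_N$, then also $\partial_\nu\varphi(\hat x)>0$ by
\eqref{signs}. So $u$ is not a subsolution.
\end{proof}

\begin{lemma}
If $n=2$, no subsolution satisfies \eqref{touch}.
\end{lemma}

\begin{proof}
{\bf Step 1. Localization.} Let $x_0$ be a contact point and $t_0=\rho(x_0)$.
Let $\gamma$ be a shortest path from $x_0=\gamma(0)$ to $z$, with unit speed.
Suppose that, for some small $t>0$, the segments joining $\gamma(t)$ to all
points of $\cl$ near $x_0$ lie in $\cl$. Then
$\varphi(x)=f(t_0-t+|x-\gamma(t)|)$ touches $u$ from above at $x_0$, and
$\Delta_\infty\varphi(x_0)<0$. This excludes $x_0\in\Om$.

So we may assume that $x_0=0$ and that locally $\Om=\{x_2>h(x_1)\}$, with
$h(0)=h'(0)=0$. If $\gamma(t)$ belonged to a fixed cone $\{x_2\ge c|x|\}$,
$c>0$, for arbitrarily small $t>0$, the same $\varphi$ would be available and
would also satisfy $\partial_\nu\varphi(0)>0$. Hence, after a reflection,
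$\gamma(t)=-te_1+o(t)$.

Let $t$ be small, $z'=\gamma(t)$ and $D=d(z',\cdot)$. Since $\rho\le t_0-t+D$
and $f$ is concave,
$$
u\le f(t_0)+f'(t_0)(D-t)\qquad\text{in }\B(z,r),
$$
with equality at $0$. Equality at $x$ forces $\rho(x)=t_0$ and $D(x)=t$, hence
$d(\gamma(2t),x)\ge2t$, and therefore $x=o(t)$. We fix a small $t$, dilate by
$1/t$, and normalize $u$ by an increasing affine map. Put
$$
\eta=\tfrac1{100},\qquad\xi=(-1,\eta),\qquad
Q=\{|x_1|\le\tfrac12,\ h(x_1)\le x_2\le\tfrac12\}.
$$
We now have $|h'|\le\eta$ on $[-5,5]$, the point $z'$ is as close to $-e_1$ as
we wish, and for some $0<m<10^{-3}$,
\begin{equation}\label{local}
u\le D\ \text{ in }Q,\qquad u(0)=D(0),\qquad
u\le D-m\ \text{ in }Q\setminus B_{1/10}.
\end{equation}
We replace $u$ by the function $u^{[2]}$ of Lemma \ref{lip}, with $A=Q$. It
still lies below $D$ and has the same contact set. So we may assume, with a
smaller $m$, that $u$ is $2$-Lipschitz for $d$.

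The shortest path from $z'$ to $x\in Q$ is the graph of the least concave
function above $h$ through these two points. If $c$ is the slope of the chord,
the final slope of the path lies between $\min\{c,-\eta\}$ and $c$. Moreover
$-1/50\le c\le1.01$. Consequently
\begin{equation}\label{gradD}
|\nabla D|\le1,\qquad\partial_2D\ge-\tfrac1{20},\qquad
\nabla D\cdot\xi\le-\tfrac23\qquad\text{a.e. in }Q .
\end{equation}

{\bf Step 2. A sup-convolution with gradient in a wedge.} Let
$$
K=\{p\in\R^2:\ p_2\ge-\tfrac1{10},\ p\cdot\xi\le-\tfrac12\}\subset\{p_1>0.49\},
$$
and define
$$
k(\zeta)=\max_{p\in K}\Big\{p\cdot\zeta-\frac\e2|p|^2\Big\},\qquad
w(x)=\max_{y\in Q}\{u(y)-k(y-x)\}.
$$
The gradient $\nabla k(\zeta)$ is the projection of $\zeta/\e$ onto $K$. It is
Lipschitz, so $w$ is semiconvex. Also $k(0)\le0$, so $w\ge u$ in $Q$. Given $x$,
let $y$ be a maximizer and $p=\nabla k(y-x)\in K$. Then
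$$
y-x=\e p+\alpha\xi-\beta e_2,\qquad
k(y-x)=\frac\e2|p|^2-\frac\alpha2+\frac\beta{10},\qquad\alpha,\beta\ge0,
$$
where $\alpha>0$ only if $p\cdot\xi=-1/2$, and $\beta>0$ only if $p_2=-1/10$.
If $w$ is differentiable at $x$, then $\nabla w(x)=p$.

Let $Q'=\{|x_1|\le\frac14,\ h(x_1)\le x_2\le\frac14\}$ and
$V=\{x\in Q':w(x)>D(x)-m/2\}$. We claim that, for small $\e$, $x\in V$ implies
$x,y\in B_{1/5}$. Indeed, on $V$ the number $k(y-x)$ is bounded above, and
$\alpha+\beta\le C(1+\e|p|)$. So $\e p\to0$ as $\e\to0$. Any limit of such
points and coefficients satisfies
$$
y=x+\alpha\xi-\beta e_2,\qquad u(y)+\frac\alpha2-\frac\beta{10}\ge D(x)-\frac m2 .
$$
The broken line through $x$, $x+\alpha\xi$ and $y$ lies in $Q$, so \eqref{gradD}
gives $D(y)\le D(x)-2\alpha/3+\beta/20$. Hence
$(D-u)(y)+\alpha/6+\beta/20\le m/2$, and \eqref{local} proves the claim.

{\bf Step 3. The inequalities satisfied by $w$.} Let $\omega$ be a modulus of
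continuity of $h'$, positive on $(0,\infty)$, and put
$$
H(x)=x_2-h(x_1),\qquad a=3\e\,\omega(3\e),\qquad V_a=V\cap\{H>a\}.
$$
For $x\in V_a$ we claim that $y\in\Om$ or $p\cdot\nu(y)>0$. Suppose instead that
$y\in\Gamma_N$ and $p_2\ge h'(y_1)p_1$. The function $u-k(\cdot-x)$ has a local
maximum at $y$, so the tangential component of $p$ has length at most $2$. In
particular $p_1\le3$ whenever $p_2\le\eta p_1$. This excludes $p_2=-1/10$, so
$\beta=0$ and
$$
H(y-\e p)=H(x+\alpha\xi)\ge H(x)>a .
$$
This forces $p_2<\eta p_1$, hence $p_1\le3$. But then
$H(y-\e p)\le\e(h'(y_1)p_1-p_2)+3\e\omega(3\e)\le a$, a contradiction.

By the claim, $-p$ points into $\Om$ at $y$, so $|p|\le2$. Moreover
$u(y+\zeta)-u(y)\le w(x+\zeta)-w(x)$ whenever $y+\zeta\in Q$. Thus a quadratic
touching $w$ from above at $x$ yields a test function for $u$ at $y$, and by the
claim it must satisfy the differential inequality. Alexandrov's theorem gives
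\begin{equation}\label{ae}
\nabla w\in K\cap\overline{B_2}\quad\text{and}\quad\Delta_\infty w\ge0
\qquad\text{a.e. in }V_a .
\end{equation}

Now let $x\in V_a$ with $H(x)<2a$. If $\alpha=0$, then $x+\e p=y+\beta e_2$, so
$0\le H(x+\e p)\le3a+\e\,p\cdot\nabla H(x)$. If $\alpha>0$, then
$p_1=\frac12+\eta p_2$, so either $|p|\le1$, or $p_2\ge1/10$ and
$p\cdot\nabla H(x)>0$. Therefore
\begin{equation}\label{layer}
|\nabla w|\le1\quad\text{or}\quad\nabla w\cdot\nabla H\ge-9\,\omega(3\e)
\qquad\text{a.e. in }V_a\cap\{H<2a\}.
\end{equation}

{\bf Step 4. The flux.} Let $b\ge1$. For $p=|p|(\cos\theta,\sin\theta)$ with
$|\theta|<\pi/2$, put $p^\perp=(-p_2,p_1)$ and
$$
\Phi(p)=|p|^{b^2}e^{-b\theta}\,(b\,p+p^\perp).
$$
In polar coordinates $\Phi=P\,(b\,e_r+e_\theta)$ with $P=r^{b^2+1}e^{-b\theta}$.
In the frame $(e_r,e_\theta)$ this gives
$$
D\Phi=\frac{(b^2+1)P}{r}\begin{pmatrix}b&-1\\1&0\end{pmatrix}.
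$$
Hence, for smooth $\phi$ with $\partial_1\phi>0$,
$$
\operatorname{div}\Phi(\nabla\phi)=\Lambda(\nabla\phi)\,\Delta_\infty\phi,\qquad
\Lambda(p)=b(b^2+1)|p|^{b^2-2}e^{-b\theta}>0 .
$$
We apply this to mollifications of $w$. Locally in $V_a$, their gradients lie in
the convex set $K\cap\overline{B_2}$ and their Hessians are bounded below. Both
converge almost everywhere. By Fatou's lemma and \eqref{ae},
$\operatorname{div}\Phi(\nabla w)\ge0$ in $V_a$ in the sense of distributions.

Take $\e$ so small that $36\,b\,\omega(3\e)\le1$. For
$p\in K\cap\overline{B_2}$ we have $p^\perp\cdot\nabla H=p_1+h'p_2\ge1/4$. So in
the second alternative of \eqref{layer}, $\Phi(\nabla w)\cdot\nabla H\ge0$. In
the first, $|\Phi(\nabla w)|\le2be^{b\pi/2}$. Let $\chi=(w-D+m/2)_+$ in $Q'$ and
$\zeta=\min\{1,(H/a-1)_+\}$. The function $\chi\zeta$ is Lipschitz and vanishes
outside $V_a$. Using it as a test function,
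$$
\int_{V_a}\zeta\,\Phi(\nabla w)\cdot(\nabla w-\nabla D)
\le-\frac1a\int_{V_a\cap\{H<2a\}}\chi\,\Phi(\nabla w)\cdot\nabla H
\le Cb\,e^{b\pi/2},
$$
with $C$ independent of $b$ and $\e$. On the other hand,
$$
\Phi(p)\cdot(p-\nabla D)\ge|p|^{b^2+1}e^{-b\theta}\big(b|p|-\sqrt{b^2+1}\big).
$$
The right hand side is negative only if $|p|^2<1+b^{-2}$, and then it is at
least $-Cbe^{b\pi/2}$. If $|p|\ge1+\mu$ with $\mu>0$ fixed and $b$ is large, it
is at least $(1+\mu)^{b^2}e^{-b\pi/2}$. We conclude that
$$
\big|\{x\in V:\ H>2a,\ |\nabla w|\ge1+\mu\}\big|\le Cb\,e^{b\pi}(1+\mu)^{-b^2}.
$$

Let $b\to\infty$ and $\e\to0$. The last bound tends to zero. Along a
subsequence, $\chi$ converges locally uniformly in $Q'\cap\Om$ to a Lipschitz
function $\chi_0\ge(u-D+m/2)_+$, which we extend continuously to $Q'$. It
vanishes outside $B_{1/5}$, and by weak lower semicontinuity
$|\nabla(\chi_0+D)|\le1$ a.e. in $\{\chi_0>0\}$. Follow $\gamma$ from $0$ to
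$z'$. Since $D$ decreases at unit rate, $\chi_0$ cannot decrease while it is
positive. But $\chi_0(0)\ge m/2$, and $\gamma$ leaves $B_{1/5}$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, both $u$ and $-v$ satisfy \eqref{C}. We now follow
\cite{AS}. Fix a small $r>0$, and write
$$
S^+g(x)=\max_{\B(x,r)}g-g(x),\qquad S^-g(x)=g(x)-\min_{\B(x,r)}g .
$$
The functions $u^r$ and $v_r$ are continuous on the compact set
$\{\dist(\cdot,\Gamma_D)\ge2r\}$. Let $\dist(x,\Gamma_D)>3r$. Then \eqref{C}
gives $2u^r(x)\le u^{2r}(x)+u(x)$. Since $\max_{\B(x,r)}u^r=u^{2r}(x)$ and
$\min_{\B(x,r)}u^r\ge u(x)$, we get $S^-u^r(x)\le S^+u^r(x)$. In the same way
$S^+v_r(x)\le S^-v_r(x)$.

Let $E$ be the set of maximum points of $u^r-v_r$ in that compact set, and let
$E'$ be the set of maximum points of $u^r$ in $E$. Suppose that
$\dist(\cdot,\Gamma_D)>3r$ on $E$. At any $x\in E'$,
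$$
S^-u^r\le S^+u^r\le S^+v_r\le S^-v_r\le S^-u^r,
$$
so the four numbers are equal. If they were positive, a point realizing
$S^+u^r(x)$ would lie in $E$ and have a larger value of $u^r$. So they vanish,
and $\B(x,r)\subset E'$. Thus $E'$ is open and closed in the connected set $U$.
This is impossible, because $U$ contains points arbitrarily near $\Gamma_D$.
Hence $E$ contains a point within $3r$ of $\Gamma_D$. Letting $r\to0$ we obtain
i).

Part ii) follows from i), because the continuous value is the unique AMLE and,
by Section 2, solves \eqref{mixed}.
\end{proof}

\section{Uniqueness can fail in a $C^1$ domain when $n\ge3$}

We work in $\R^3$ and write $x=(x',x_3)$. We start from a flat boundary and an
almost linear function whose normal derivative is small but positive. Thin
grooves in the direction of the tangential gradient reduce the normal derivative
by a fixed factor. The next grooves are tilted so as to cancel the sideways
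slope of the previous ones, and this keeps the normals under control.

We call a function \emph{piecewise strict} if it is locally the maximum of
finitely many smooth functions with $\Delta_\infty>0$. These are its
\emph{pieces}, and a piece is \emph{active} where it equals the maximum. A
piecewise strict function is infinity subharmonic. On a graph, $\nu$ is the
downward unit normal. The first lemma describes the cross section of a groove.

\begin{lemma}\label{model}
Let $0<\e\le1/100$. There are a smooth function $G\ge0$ on $\R$ with
$G(0)\le\e$ and $|G'|\le\e$, and a piecewise strict function $w$ on an open
subset of $\R^2$ containing $\{Y_2\ge0\}\cup\{|Y_1|>1\}$, such that
$\big|w(Y)+|Y|\big|\le3$ and every active piece $\phi$ satisfies
\begin{enumerate}
\item $|\nabla\phi|\le2$;
\item $\partial_\nu\phi\le1-\e^2/20$ on the graph of $G$;
\item $|\partial_2\phi|\le1/5$ in $\{|Y_1|\ge10,\ |Y_2|\le|Y_1|/20\}$.
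\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_\pm=(\pm\e/2,-1)$, $c_\pm(Y)=|a_\pm|-|Y-a_\pm|$ and
$w_0=\max\{c_+,c_-\}$. Near the origin,
$$
w_0(Y)=|a_+|^{-1}\Big(\frac\e2|Y_1|-Y_2\Big)+O(|Y|^2).
$$
The number $\kappa=1-\e^2/10$ is larger than $|a_+|^{-1}$. So we can choose a
small $r_0>0$, and then a small $\iota>0$, such that $w_0>\iota-\kappa Y_2$ on
the arc $\{|Y|=r_0,\ Y_2\ge-\iota\}$. On $\{Y_2>-\iota\}\cup\{|Y_1|>1\}$ define
$w_1=\max\{w_0,\iota-\kappa Y_2\}$ for $|Y|<r_0$, and $w_1=w_0$ otherwise. In a
neighborhood of the origin only the affine function is active. We obtain $G$ by
smoothing the corner of $Y_2=\e|Y_1|$ inside this neighborhood.

The affine function has normal derivative at most $\kappa$. On the ray
$Y_2=\e Y_1>0$ the cone $c_-$ is not active, and the angle between the unit
vector $\nabla c_+$ and $\nu$ is at least $\arctan\e-\arctan(\e/2)$. So
$\partial_\nu c_+\le\kappa$ there. The other ray is symmetric. In the region of
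(3) we have $|\partial_2c_\pm|\le1/6$.

The three functions have nonzero gradient and satisfy $\Delta_\infty=0$. Hence
$w=w_1+\mu e^{w_1}$ is piecewise strict, and it has the stated properties if
$\mu>0$ is small.
\end{proof}

Until Proposition \ref{limit}, all objects are defined for $x'$ in a
neighborhood of the closed unit disc. We shrink this neighborhood when
convenient, so that strict inequalities hold uniformly. Quantities defined on a
graph are regarded as functions of $x'$. Near a smooth graph $\Gamma$, we denote
by $s$ the signed distance to $\Gamma$, positive above, and we extend functions
on $\Gamma$ as constants along the normals.

\begin{lemma}\label{smooth}
Let $u$ be infinity subharmonic above a smooth graph $\Gamma$ and piecewise
strict near $\Gamma$. Let $b>0$ be a smooth function on $\Gamma$ such that
$\partial_\nu\phi<b$ on $\Gamma$ for all active pieces $\phi$. Then there is a
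function $\tilde u$, as close to $u$ as we wish in the uniform norm, which is
infinity subharmonic above $\Gamma$, smooth near $\Gamma$, and satisfies
$\Delta_\infty\tilde u>0$ and $\partial_\nu\tilde u=b$ on $\Gamma$. Up to a
constant, its trace is a mollification of the trace of $u$ with arbitrarily
small radius.
\end{lemma}

\begin{proof}
The trace $g$ of $u$ is Lipschitz and semiconvex. There is $\kappa>0$ such that
$u\ge g-(b-\kappa)s$ for small $s\ge0$. Let $g_\tau$ be a mollification with
$|g_\tau-g|\le\tau$, and put
$$
\phi=g_\tau+2\tau-bs+Ms^2 .
$$
For small $s\ge0$ with $4Ms\le\min b$ we have
$$
|\nabla\phi|\le C,\qquad\nabla\phi\cdot\nabla s\le-b/2,\qquad
D^2\phi\ge2M\,\nabla s\otimes\nabla s-CI,
$$
with $C$ independent of $M$ and $\tau$. Fix $M$ so large that
$\Delta_\infty\phi>0$ there. Then fix a small $s_0>0$ with
$Ms_0\le\min\{\kappa/2,\min b/4\}$, and take $\tau<\kappa s_0/6$. We have
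$\phi>u$ on $\Gamma$, $\phi<u$ on $\{s=s_0\}$, and $\phi\le u+3\tau$ in between.
Define $\tilde u=\max\{u,\phi\}$ in this layer and $\tilde u=u$ above it.
\end{proof}

\begin{definition}
A \emph{$\delta$-pair} $(h,u)$ consists of a smooth function $h$, with graph
$\Gamma$, and a continuous function $u$ on $\{h(x')\le x_3\le1\}$ which is
infinity subharmonic in the interior, extends smoothly across $\Gamma$, and
satisfies
$$
\Delta_\infty u>0,\qquad0<\partial_\nu u<\delta\qquad\text{on }\Gamma .
$$
The distance between two pairs is $\sup|h-\tilde h|+\sup|u-\tilde u|$. For this
purpose the functions are continued below their graphs as constants on vertical
lines.
\end{definition}

\begin{lemma}\label{step}
There are absolute constants $\e_0,C_0>0$ with the following property. Let
$0<\e\le\e_0$, $\theta<\delta\le2\theta$ and $\delta\le\e/10$. Let $(h,u)$ be a
$\delta$-pair and $\nu^*(x')$ a smooth unit vector field such that, on $\Gamma$,
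\begin{gather}
|\nabla u-e_1|\le\tfrac1{10},\qquad|\nu+e_3|\le\tfrac1{10},\qquad
|\nabla u\cdot\nu^*|\le\tfrac\e{10},\label{near}\\
|\nu-\nu^*|<2\e\quad\text{wherever}\quad\partial_\nu u\ge\theta .\label{inv}
\end{gather}
Put $\tilde\delta=\max\{\theta,(1-\e^2/30)\delta\}$. Then arbitrarily close to
$(h,u)$ there is a $\tilde\delta$-pair $(\tilde h,\tilde u)$ which again
satisfies \eqref{inv}, and such that at every $x'$
$$
|\nabla\tilde u-\nabla u|\le6\delta,\qquad\text{and}\qquad
\tilde\nu=\nu\ \text{ or }\ |\tilde\nu-\nu^*|\le C_0\e .
$$
\end{lemma}

\begin{proof}
{\bf Step 1. Coordinates.} Let $g=u|_\Gamma$,
$E=\nabla_\Gamma g/|\nabla_\Gamma g|$ and $N=-\nu$. By \eqref{near}, the first
component of $E$ is positive. Extend the horizontal projection of $E$ to a
bounded smooth field on $\R^2$ with first component bounded away from zero, and
label its integral curves by their intersections with $\{x_1=0\}$. This gives a
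smooth function $\psi$ on $\Gamma$ with
$$
\nabla_\Gamma\psi=\mu T,\qquad\mu>0,\qquad(E,T,N)\ \text{orthonormal}.
$$
Multiplying $\psi$ by a constant, we assume $\mu\le1/100$. For small $\lambda>0$
and $j\in\mathbb{Z}$, put
$$
X^j=(X^j_1,X^j_2)=\frac1\lambda\Big(\frac{\psi-j\lambda}{\mu},\ s\Big).
$$
Consecutive values of $X_1^j$ differ by at least $100$. Below, $O(\cdot)$ refers
to $\lambda\to0$ with everything else fixed, uniformly in $j$. In a tube
$\{|X^j|\le R\}$,
\begin{equation}\label{frame}
\lambda\nabla X_1^j=T+O(\lambda),\qquad\lambda\nabla X^j_2=N,\qquad
\lambda D^2X^j=O(1).
\end{equation}

By \eqref{inv} we can choose smooth functions $0\le\zeta_1,\zeta_2\le1$ on
$\Gamma$ such that $\zeta_1=1$ near $\{\partial_\nu u\ge\theta\}$, $\zeta_2=1$
near $\supp\zeta_1$, and $|\nu-\nu^*|<2\e$ on $\supp\zeta_2$. By \eqref{near},
$|E\cdot\nu^*|\le\e/4$. So the normalized projection $\nu^\circ$ of $\nu^*$ onto
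$E^\perp$ satisfies $|\nu^\circ-\nu^*|\le\e/3$. We identify $E^\perp$ with
$\R^2$ through the basis $(T,N)$. There is a smooth function $\vartheta$ on
$\Gamma$, with $|\vartheta|\le3\e$, such that on $\supp\zeta_2$ the rotation by
$\vartheta$ takes $\nu=(0,-1)$ to $\nu^\circ$.

{\bf Step 2. The grooves.} Rotate the function $w$ and the graph of $G$ in Lemma
\ref{model} by the angle $\vartheta$. Call the rotated function $w_\vartheta$.
The rotated curve is the graph of a function. We multiply this function by a
fixed cutoff, equal to $1$ on $[-20,20]$ and supported in $[-40,40]$, and call
the product $G_\vartheta$. Then $|G_\vartheta|+|G_\vartheta'|\le C\e$ with an
absolute constant $C$. The new surface is
$$
\tilde\Gamma:\qquad s=\lambda\,\zeta_2\sum_jG_\vartheta(X_1^j).
$$
At most one term of the sum is nonzero at each point. By \eqref{frame},
\begin{equation}\label{normal}
\tilde\nu=\frac{\sigma T-N}{\sqrt{1+\sigma^2}}+O(\lambda),\qquad
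\sigma=\zeta_2\sum_jG_\vartheta'(X_1^j),\qquad|\sigma|\le C\e .
\end{equation}
For small $\e_0$, $\tilde\Gamma$ is therefore the graph of a smooth function
$\tilde h=h+O(\lambda)$. Off $\supp\zeta_2$ the surface is unchanged, and on
$\supp\zeta_2$ we have $|\tilde\nu-\nu^*|\le C_0\e$.

Let $M$ and $R$ be constants to be chosen. On and above $\tilde\Gamma$, where
$\zeta_2=1$ and $|X^j|\le R$, define
$$
u_j=g+\lambda\delta\,w_\vartheta(X^j)+\lambda M(2\zeta_1-1).
$$
At such points $X^j$ lies in the domain of $w_\vartheta$. A piece $\phi$ of
$w_\vartheta$ gives a piece $\phi_j$ of $u_j$. By \eqref{frame},
\begin{equation}\label{piece}
\begin{aligned}
\nabla\phi_j&=|\nabla_\Gamma g|\,E+\delta\,(\partial_1\phi\;T+\partial_2\phi\;N)
+O(\lambda),\\
\Delta_\infty\phi_j&=\lambda^{-1}\delta^3\,\Delta_\infty\phi+O(1),
\end{aligned}
\end{equation}
where the derivatives of $\phi$ are taken in the two variables $X$. The second
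line holds because $E$ is orthogonal to $T$ and $N$. So $u_j$ is piecewise
strict for small $\lambda$.

We compare $u_j$ with $u$, smoothly extended across $\Gamma$. We have
$$
\frac{u_j-u}{\lambda}=\delta\,w_\vartheta(X^j)+(\partial_\nu u)X_2^j
+M(2\zeta_1-1)+O(\lambda).
$$
Let $\delta'=\sup\partial_\nu u<\delta$. The sum of the first two terms lies
between $-\delta(3+2|X^j|)$ and $3\delta-(\delta-\delta')|X^j|$. Every point of
$\tilde\Gamma$ has $|X^j|\le R_0:=1+\sup\mu^{-1}$ for some $j$. Choose
$M=2R_0+3$, and then $R>R_0$ with $(\delta-\delta')R>M+3$. For small $\lambda$
we obtain:
\begin{itemize}
\item $u_j<u$ where $\zeta_1=0$, and also where $|X^j|=R$;
\item at each point of $\tilde\Gamma$ where $\zeta_1=1$, some $u_j$ exceeds $u$.
\end{itemize}
Let $\hat u$ be the maximum of $u$ and of those $u_j$ that are defined at the
given point. By the first property, $\hat u$ is continuous, infinity subharmonic
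above $\tilde\Gamma$, and piecewise strict near $\tilde\Gamma$. Moreover
$\hat u=u+O(\lambda)$.

{\bf Step 3. The normal derivative.} We examine the active pieces of $\hat u$ on
$\tilde\Gamma$, for small $\lambda$.

\smallskip
\noindent CASE 1: the piece is $u$. Then $\zeta_1<1$, and on this set
$\sup\partial_\nu u<\theta$. Since $\nabla u\cdot T=0$ on $\Gamma$,
\eqref{normal} gives
$\nabla u\cdot\tilde\nu\le\partial_\nu u+O(\lambda)<\theta$.

\smallskip
\noindent CASE 2: the piece is some $\phi_j$, and $|X_1^j|>20$. Here
$|X_2^j|\le C\e$. By Lemma \ref{model} (1) and (3), \eqref{normal} and
\eqref{piece}, we get
$\nabla\phi_j\cdot\tilde\nu\le(1/5+C\e)\delta+O(\lambda)<\theta$.

\smallskip
\noindent CASE 3: the piece is some $\phi_j$, and $|X_1^j|\le20$. Now $X^j$ lies
on the rotated graph of $G$. By Lemma \ref{model} (2),
$$
\nabla\phi_j\cdot\tilde\nu\le(1-\e^2/20)\delta+O(\lambda)<\tilde\delta .
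$$
Also $|\tilde\nu-\nu^\circ|\le\e+O(\lambda)$, and so $|\tilde\nu-\nu^*|<2\e$.

\smallskip
Thus the largest normal derivative of an active piece, which is an upper
semicontinuous function, is smaller than $\tilde\delta$ everywhere. It is
smaller than $\theta$ on the closed set $\{|\tilde\nu-\nu^*|\ge2\e\}$. By a
partition of unity we find a smooth $b>0$ which is strictly larger than this
function and obeys the same two bounds. Lemma \ref{smooth}, applied to $\hat u$
and $b$, gives a $\tilde\delta$-pair $(\tilde h,\tilde u)$ satisfying
\eqref{inv}.

Finally, by \eqref{piece}, the gradients of the active pieces are within
$3\delta+O(\lambda)$ of $\nabla u$. So for a small mollification radius the
components of $\nabla\tilde u$ and $\nabla u$ tangent to $\tilde\Gamma$ differ by
at most $4\delta$. Their normal components differ by at most $2\delta$.
\end{proof}

\begin{proposition}\label{limit}
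There is a unit vector $q=(q_1,0,-q_3)$, with $q_1,q_3>0$, for which the
following holds. For every $\eta>0$ there are a $C^1$ function $h$ on the closed
unit disc and a continuous function $u$ on $\{|x'|\le1,\ h(x')\le x_3\le1\}$
such that
$$
|h|\le\eta,\qquad|\nabla h|\le1/5,\qquad|u(x)-q\cdot x|\le\eta,
$$
and $u$ is a subsolution at every point with $|x'|<1$ and $x_3<1$, the graph of
$h$ being the Neumann boundary.
\end{proposition}

\begin{proof}
Fix a small absolute constant $\delta_0$. Put $q_3=\delta_0/2$,
$\delta_k=2^{-k}\delta_0$ and $\e_k=\delta_k^{1/4}$. We may assume that $\eta$
is small. Then $h_0=0$ and $u_0=q\cdot x+\eta x_1^2/4$ form a $\delta_0$-pair.

Given a $\delta_k$-pair $(h_k,u_k)$, apply Lemma \ref{step} repeatedly, with
$\e=\e_k$, $\theta=\delta_{k+1}$, and $\nu^*$ equal to the normal $\nu_k$ of the
graph of $h_k$. Condition \eqref{inv} holds at the start and is preserved. After
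at most $31\e_k^{-2}$ applications we reach a $\delta_{k+1}$-pair
$(h_{k+1},u_{k+1})$. During the process the boundary gradient moves by at most
$200\,\delta_k\e_k^{-2}=200\,\e_k^2$, and the normal stays within $C_0\e_k$ of
$\nu_k$. In particular $|\nabla u\cdot\nu^*|\le\e_k^4+200\e_k^2\le\e_k/10$.
Since $\sum_k\e_k$ is as small as we like, the other two conditions in
\eqref{near} also hold at every step.

We choose the distances between successive pairs so that their sum is less than
$\eta/4$. Then $h_k\to h$ and $u_k\to u$ uniformly. Because
$|\nu_{k+1}-\nu_k|\le C_0\e_k$, the convergence $h_k\to h$ is in $C^1$. The three
stated bounds follow.

Let $u-\varphi$ have a local maximum at $x_0$, which we may assume strict. Then
$u_k-\varphi$ has local maxima relative to $\{x_3\ge h_k\}$ at points
$x_k\to x_0$. Either $x_k$ is interior and $\Delta_\infty\varphi(x_k)\ge0$, or
$x_k$ is on the graph and
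$\partial_{\nu_k}\varphi(x_k)\le\partial_{\nu_k}u_k(x_k)<\delta_k$. Passing to
the limit, we see that $u$ is a subsolution at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $q$, $h$ and $u$ from Proposition \ref{limit}, with $\eta<q_3/8$ to be
fixed below. If $n>3$, regard $h$ and $u$ as independent of $x_4,\dots,x_n$; the
subsolution property is preserved. The graph of $h$ meets the unit sphere
transversally. Round off the edge of $\{|x|<1,\ x_3>h\}$ from inside, within the
ring
$$
\mathcal R=\{3/4\le|x|\le1,\ |x_3|\le q_3/4\},
$$
to obtain a $C^1$ domain $\Om$. Put $\Gamma_N=\partial\Om\cap B_{3/4}$ and
$F(x)=q\cdot x$. Let $v$ be the continuous value. It solves \eqref{mixed} and is
$1$-Lipschitz for $d$.

Let $z=-q\in\Gamma_D$. We claim that there is $\sigma\in(0,1)$, depending only
on $q$, such that
$$
F(y)\le-1+\sigma|y-z|\qquad\text{for }y\in\Gamma_D .
$$
Indeed, $\Gamma_D\subset\{|y|=1,\ y_3\ge0\}\cup\mathcal R$. On the first set
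$F(y)+1=|y-z|^2/2$, and $y$ stays away from $-z$. On the second,
$F(y)+1=q\cdot(y-z)$, and $\mathcal R$ is a compact set disjoint from the line
$\R q$. This proves the claim.

The segment from $z$ to $z/2$ lies in $\cl$. So \eqref{CDP}, with $V=U$, gives
$v(z/2)\le-1+\sigma/2$. On the other hand, $\underline u=u-\eta$ is a
subsolution with $\underline u\le q\cdot x$ in $\cl$ and
$\underline u(z/2)\ge-1/2-2\eta$. We fix $\eta<(1-\sigma)/4$, and obtain
$$
c_0:=\max_{\cl}(\underline u-v)>0 .
$$

We finish with Perron's method. The function
$\overline u=\min_{y\in\Gamma_D}\{F(y)+d(\cdot,y)\}$ is a supersolution by Lemma
\ref{lip}. It equals $F$ on $\Gamma_D$ and lies above $v$ and $\underline u$.
For $0<c\le c_0$ put
$$
\underline u_c=\max\{v,\ \underline u-c_0+c\},\qquad
\overline u_c=\min\{\overline u,\ v+c\}.
$$
These are a subsolution and a supersolution, with
$\underline u_c\le\overline u_c$, and both equal $F$ on $\Gamma_D$. Let $W_c$ be
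the supremum of all subsolutions $w\in C(\cl)$ with $w\le\overline u_c$. Since
$\overline u_c$ is $1$-Lipschitz for $d$, Lemma \ref{lip} with $A=\cl$ shows
that each such $w$ lies below another one, $w^{[1]}$, which is $1$-Lipschitz for
$d$. So $W_c$ is Lipschitz and, as a continuous supremum of subsolutions, it is
a subsolution.

It is also a supersolution. Otherwise some $\varphi$ touches $W_c$ from below at
a point $x_0\in U$, with $\Delta_\infty\varphi(x_0)>0$, and with
$\partial_\nu\varphi(x_0)<0$ if $x_0\in\Gamma_N$. Then
$W_c(x_0)<\overline u_c(x_0)$, because $\overline u_c$ is a supersolution. Near
$x_0$ replace $W_c$ by $\max\{W_c,\varphi+\iota-|x-x_0|^4\}$, with $\iota>0$
small. Since $\nu$ is continuous, this gives a larger subsolution below
$\overline u_c$, a contradiction.

Thus $W_c$ solves \eqref{mixed}. Since $\underline u_c\le W_c\le\overline u_c$,
we have $\max_{\cl}(W_c-v)=c$. So the solutions $W_c$, $0<c\le c_0$, are all
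different.
\end{proof}

\end{document}
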